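\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\allowdisplaybreaks
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Spectral synthesis and mixed smoothness]{Spectral synthesis in Sobolev spaces of dominating mixed smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the spectral synthesis theorems of Hedberg and Whitney fail for dominating mixed smoothness of every order $(m_1,\dots,m_n)$, $n\ge2$. The counterexample can be made to vanish on the compact set in question to any order less than $m_1+\dots+m_n$, and this bound is sharp. Consequences are drawn for closed ideals and for the germ fields of the Brownian sheet.
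\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the implication
\begin{equation}\label{synthesis}
\partial^\beta f=0\ \text{ on $K$ for all }\beta\le m
\quad\Longrightarrow\quad
f\in\overline{C_c^\infty(\R^n\setminus K)}
\end{equation}
in the Sobolev space $S^m_pW(\R^n)$ of dominating mixed smoothness. Here $n\ge2$, the set $K$ is compact, and $m=(m_1,\dots,m_n)$ is a vector of positive integers. The space consists of the functions with $\partial^\beta f\in L^p(\R^n)$ whenever $\beta\le m$, that is, $\beta_i\le m_i$ for all $i$. If \eqref{synthesis} holds, then $K$ is said to admit spectral synthesis.

In the isotropic Sobolev space $W^{l,p}(\R^n)$, $1<p<\infty$, every closed set admits spectral synthesis. More precisely, a function lies in the closure of $C_c^\infty(\R^n\setminus K)$ if and only if its derivatives of order less than $l$ vanish quasi-everywhere on $K$, each with respect to the appropriate capacity. The first results of this kind are due to Beurling \cite{Beurling} and Deny \cite{Deny}, and the general statement is Hedberg's theorem \cite{Hedberg,HW}. Netrusov extended it to Besov and Triebel--Lizorkin spaces, see \cite[Chapters 9 and 10]{AH} and \cite{HN}. Recent applications to kernels of trace operators are given in \cite{HCH}. For the algebra $C^l$, the corresponding fact is contained in Whitney's spectral theorem \cite{Whitney}.

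These theorems concern spaces with one parameter of scale. Spaces of mixed smoothness have $n$ such parameters, and their potential theory is different. For instance, the maximum principle fails. Some central theorems have nevertheless been carried over, such as the strong capacitary inequality \cite{AMPS} and the description of exceptional sets \cite{Perfekt}. For $m=(1,1)$ and $p=2$, problem \eqref{synthesis} is tied to the germ and sharp fields of the Brownian sheet, which have been studied for curves and boundaries in \cite{DR,DW}. To our knowledge, the validity of \eqref{synthesis} for general compact sets has been open for all $m$ and $p$.

We settle this problem in the negative. Our main result, Theorem \ref{main}, provides a compact set $K$ and a function $f$ for which \eqref{synthesis} fails for all $1\le p\le\infty$ at once. All derivatives $\partial^\beta f$, $\beta\le m$, are continuous and vanish at every point of $K$, so the failure does not depend on how traces or exceptional sets are defined. The projections of $K$ onto the coordinate axes have measure zero. Moreover, given any
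\[
\gamma<m_1+\dots+m_n,
\]
one can take $f\in C^\gamma$ with all derivatives of order at most $\gamma$ vanishing on $K$. This is impossible for $\gamma=m_1+\dots+m_n$, see Corollary \ref{sobolev}. The proof makes no use of the integrality of $m$, and we formulate it for arbitrary positive orders.

The classical counterexamples to synthesis in Fourier and tensor algebras, due to Schwartz \cite{Schwartz}, Malliavin \cite{Malliavin} and Varopoulos \cite{Varopoulos}, rest on a derivative transversal to a level set of $f$. In $S^m_pW$, the obvious examples of that type, such as $(x_1-x_2)^{m_1+m_2-1}$ near a diagonal segment, violate the hypothesis of \eqref{synthesis}. From \cite{Varopoulos} we borrow the idea of using level sets of a sum of functions of separate variables. Such a sum is cheap in a mixed norm, even if it oscillates rapidly. At each stage of our construction the zero set of the sum has four branches, and a very small perturbation displaces one of them. A function vanishing on all four branches must then have nearly the same increment across each of a large number of levels, so its total increment can be read off from a single level. This is the content of Lemma \ref{identity}, which we iterate inside that level.

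There are two applications. Corollary \ref{ideals} shows that closed ideals of functions with continuous mixed derivatives are not determined by pointwise jets. Theorem \ref{sheet} gives a compact set with null projections on which the germ field of the Brownian sheet is strictly larger than the sharp field.

\smallskip
The paper is arranged as follows. Notation, function spaces and polynomial projections are discussed in \S\ref{notation}, \S\ref{spaces} and \S\ref{projections}. In \S\ref{above} we record the elementary positive result for very flat functions, and \S\ref{below} contains the main theorem with its proof. The applications are in \S\ref{applications}.

\section{Preliminaries}

\subsection{Notation}\label{notation}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For $r\in[0,\infty)^n$ put $|r|=r_1+\dots+r_n$. Inequalities between vectors are understood coordinatewise, and $r+\eps=(r_1+\eps,\dots,r_n+\eps)$ for $\eps\in\R$. We use $\lesssim$ for inequalities that hold up to an inessential constant factor.

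For $\gamma>0$ with integer part $[\gamma]$, the space $C^\gamma$ consists of the functions with bounded continuous derivatives up to order $[\gamma]$. If $\gamma\notin\N$, the derivatives of top order are required to be H\"older continuous with exponent $\gamma-[\gamma]$. A subscript $c$ indicates compact support. A function $f\in C^\gamma$ is called \emph{$\gamma$-flat} on $K$ if $\partial^\beta f=0$ on $K$ for all $|\beta|\le\gamma$. The open $t$-neighbourhood of $K$ is denoted by $K_t$.

The \emph{mass} of a compactly supported distribution $T$ is $\langle T,1\rangle$. A \emph{$\delta$-cell} is an interval $(l\delta,(l+1)\delta)$ with $l\in\Z$. For an interval $J\subset(0,1)$ we set
\[
J[\delta]=\delta(\Z+J).
\]
A subset of $(0,1)$ is \emph{$\delta$-adapted} if it is a finite union of open intervals with endpoints in $\delta\Z$.

\subsection{Function spaces of mixed smoothness}\label{spaces}

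A general reference for these spaces is \cite{ST}. Fix a real even function $\varphi_0\in C_c^\infty(-3/2,3/2)$ which equals one on $[-1,1]$, and let $\varphi_l(\xi)=\varphi_0(2^{-l}\xi)-\varphi_0(2^{1-l}\xi)$ for $l\in\N$. For $j\in\N_0^n$, let $\Delta_j$ be the Fourier multiplier with symbol $\varphi_{j_1}(\xi_1)\cdots\varphi_{j_n}(\xi_n)$. The Besov space $S^r_{pq}B(\R^n)$, where $r\in\R^n$ and $1\le p,q\le\infty$, is defined by the norm
\[
\|f\|_{S^r_{pq}B}=\big\|\big(2^{j\cdot r}\|\Delta_jf\|_{L^p}\big)_{j\in\N_0^n}\big\|_{\ell^q}.
\]

\begin{definition}\label{mixed}
Let $r\in(0,\infty)^n$. A Banach space $X$ has \emph{mixed smoothness $r$} if, for some $1\le p\le\infty$, there are continuous inclusions
\[
S^r_{p1}B(\R^n)\subset X\subset S^r_{p\infty}B(\R^n).
\]
\end{definition}

For $m\in\N^n$ and $1\le p\le\infty$, the space $S^m_pW$ with the norm $\sum_{\beta\le m}\|\partial^\beta f\|_{L^p}$ has mixed smoothness $m$. Indeed, the first inclusion follows from Bernstein's inequality. The second follows from $\|\Delta_jf\|_{L^p}\lesssim2^{-j\cdot m}\|\partial^\beta f\|_{L^p}$, where $\beta_i=m_i$ if $j_i>0$ and $\beta_i=0$ otherwise. The definition also covers the spaces $S^r_{pq}B$ and, for $p<\infty$, the Triebel--Lizorkin spaces $S^r_{pq}F$.

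To handle all $p$ at once we use, in any dimension $n\ge1$, the complete norm
\[
\|g\|_s=\sup_{j\in\N_0^n}2^{j\cdot s}\max\big\{\|\Delta_jg\|_{L^1},\|\Delta_jg\|_{L^\infty}\big\},\qquad s\in\R^n.
\]
It is nondecreasing in $s$, and convergence in this norm implies convergence in the sense of distributions. If $X$ has mixed smoothness $r$ and $\eps>0$, then
\begin{equation}\label{embedding}
\|g\|_X+\sum_{\beta\le r}\|\partial^\beta g\|_{L^\infty}\lesssim\|g\|_{r+\eps}.
\end{equation}
It is also clear that
\begin{equation}\label{tensor}
\|g_1\otimes\dots\otimes g_n\|_s\le\|g_1\|_{s_1}\cdots\|g_n\|_{s_n}.
\end{equation}

\begin{lemma}\label{pairing}
Let $X$ have mixed smoothness $r$, and let $T$ be a compactly supported distribution with $\|T\|_{-r+\eps}<\infty$ for some $\eps>0$. For $g\in X$ put $\check g(x)=g(-x)$. Then $T*\check g$ is continuous, and the number $\langle T,g\rangle:=(T*\check g)(0)$ satisfies
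\[
|\langle T,g\rangle|\lesssim\|T\|_{-r+\eps}\|g\|_X.
\]
It has its usual meaning if $g$ is smooth, and it is zero if $g$ vanishes near $\supp T$.
\end{lemma}

\begin{proof}
Let $\widetilde\Delta_j$ be the sum of the operators $\Delta_{j'}$ with $\max_i|j_i-j_i'|\le1$. Then $\Delta_j(T*\check g)=\Delta_jT*\widetilde\Delta_j\check g$. This function is continuous, and by H\"older's inequality it is bounded by a constant times $2^{-\eps|j|}\|T\|_{-r+\eps}\|g\|_X$. Summation over $j$ gives the continuity and the estimate. The last assertion follows from the inclusion $\supp(T*\check g)\subset\supp T-\supp g$.
\end{proof}

By \eqref{tensor}, our norm estimates reduce to the following two on the line.

\begin{lemma}\label{line}
Let $\kappa\in\N$, $0\le s\le\kappa$ and $0<\delta\le1$. Suppose that $g$ is supported in $[-1,2]$ and $|g|\le A$.
\begin{itemize}
\item[i)] If $g\in C^\kappa$ and $|g^{(\kappa)}|\le A\delta^{-\kappa}$, then $\|g\|_s\lesssim A\delta^{-s}$.
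\item[ii)] If, on every $\delta$-cell, $g$ is orthogonal to the polynomials of degree less than $\kappa$, then $\|g\|_{-s}\lesssim A\delta^s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p\in\{1,\infty\}$. In both cases $\|\Delta_jg\|_{L^p}\lesssim A$. In case i) we also have $\|\Delta_jg\|_{L^p}\lesssim2^{-j\kappa}\|g^{(\kappa)}\|_{L^p}$ for $j\ge1$. Hence
\[
\|\Delta_jg\|_{L^p}\lesssim A\min\{1,(2^j\delta)^{-\kappa}\}\le A(2^j\delta)^{-s},\qquad j\in\N_0.
\]
In case ii), write $g=G^{(\kappa)}$ with
\[
G(x)=\int_{-\infty}^x\frac{(x-y)^{\kappa-1}}{(\kappa-1)!}\,g(y)\,dy.
\]
Only the cell containing $x$ contributes to this integral. Thus $|G|\le A\delta^\kappa$ and $\supp G\subset[-2,3]$. It follows that
$\|\Delta_jg\|_{L^p}\lesssim A\min\{1,(2^j\delta)^\kappa\}\le A(2^j\delta)^s$.
\end{proof}

\subsection{Polynomial projections and transfer of mass}\label{projections}

The next lemma moves a function into a prescribed part of each cell while preserving its moments. The operator is the adjoint of a projection onto piecewise polynomials, a standard tool in the theory of local approximation, see \cite{Brudnyi,Shvartsman}.

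\begin{lemma}\label{transfer}
Let $\kappa\in\N$, let $J\subset(0,1)$ be an open interval, and let $G$ be $\delta$-adapted. For $g\in C_c^\infty(G)$ there is a function $P_{\delta,J}\,g\in C_c^\infty(G\cap J[\delta])$, of the same mass as $g$, such that
\[
\|P_{\delta,J}\,g\|_{L^\infty}\lesssim|J|^{-\kappa}\|g\|_{L^\infty},
\qquad
\|g-P_{\delta,J}\,g\|_{-s}\lesssim|J|^{-\kappa}\delta^s\|g\|_{L^\infty}
\]
for $0\le s\le\kappa$. The constants are independent of $\delta$, $J$, $G$ and $g$.
\end{lemma}

\begin{proof}
Fix real functions $\psi_0,\dots,\psi_{\kappa-1}\in C_c^\infty(0,1)$ biorthogonal to the monomials $1,y,\dots,y^{\kappa-1}$. Let $y_0$ be the left endpoint of $J$. For $l\in\Z$ and $0\le y<1$, define
\[
P_{\delta,J}\,g(\delta(l+y))=\sum_{i=0}^{\kappa-1}|J|^{-i-1}\psi_i\Big(\frac{y-y_0}{|J|}\Big)\int_0^1g(\delta(l+z))(z-y_0)^i\,dz.
\]
The support property and the first estimate are evident. On each $\delta$-cell, $g$ and $P_{\delta,J}\,g$ have the same moments of order less than $\kappa$. So the masses agree, and Lemma \ref{line} ii) gives the second estimate.
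\end{proof}

\begin{lemma}\label{thinning}
Let $G\subset(0,1)$ be open, $g\in C_c^\infty(G)$, and $s,c>0$. There is a distribution $\widehat g$, of the same mass as $g$, which is supported in a compact subset of $G$ of measure zero and satisfies $\|g-\widehat g\|_{-s}\le c$.
\end{lemma}

\begin{proof}
Take $\kappa\ge s$ and $J=(1/3,2/3)$, and start from $g_0=g$, $G_0=G$. Given $g_i\in C_c^\infty(G_i)$, let $G'$ be the interior of the union of the closed $\delta$-cells that meet $\supp g_i$. Set $G_{i+1}=G'\cap J[\delta]$ and $g_{i+1}=P_{\delta,J}\,g_i$. If $\delta$ is small enough, then
\[
\overline{G_{i+1}}\subset G_i,\qquad|G_{i+1}|\le|G_i|/3,\qquad\|g_i-g_{i+1}\|_{-s}\le2^{-i-1}c.
\]
The limit of the sequence $(g_i)$ has the required properties.
\end{proof}

\section{Synthesis of flat functions}

We now ask which order of flatness on $K$ guarantees that a function can be approximated by functions vanishing near $K$. For a space of mixed smoothness $r$, the critical order turns out to be $|r|$.

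\subsection{Flatness of order above $|r|$}\label{above}

The positive direction is the usual cut-off argument, of the kind used in the Beurling--Pollard theorem \cite{Pollard}. It shows that Theorem \ref{main} cannot be improved.

\begin{proposition}\label{cutoff}
Let $X$ have mixed smoothness $r$, let $K$ be compact, and let $f\in C_c^\gamma(\R^n)$ be $\gamma$-flat on $K$. If $\gamma>|r|$, then $f$ lies in the closure of $C_c^\infty(\R^n\setminus K)$ in $X$. For $X=S^m_pW$ the same is true when $\gamma=|m|$.
\end{proposition}

\begin{proof}
For $0<t<1$ choose $\chi_t\in C_c^\infty(K_{3t})$ with $\chi_t=1$ on $K_t$ and $|\partial^\beta\chi_t|\lesssim t^{-|\beta|}$. By Taylor's formula, $|\partial^\beta f|\lesssim t^{\gamma-|\beta|}$ on $K_{4t}$ for $|\beta|\le\gamma$. The Leibniz rule then gives
\[
\|\chi_tf\|_{L^\infty}\lesssim t^\gamma,\qquad\|\chi_tf\|_{C^\gamma}\lesssim1.
\]
Hence $\chi_tf\to0$ in $C^{\gamma'}$, where we fix $|r|<\gamma'<\gamma$. Mollifying $(1-\chi_t)f$, we obtain functions in $C_c^\infty(\R^n\setminus K)$, supported in a fixed cube, which converge to $f$ in $C^{\gamma'}$.

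If $g\in C^{\gamma'}$ is supported in this cube, the standard one-dimensional estimate in the variable with the largest $j_i$ yields
\[
\|\Delta_jg\|_{L^p}\lesssim2^{-\gamma'\max_ij_i}\|g\|_{C^{\gamma'}}.
\]
Since $j\cdot r\le|r|\max_ij_i$, the convergence takes place in $S^r_{p1}B$, and so in $X$.

If $\gamma=|m|$, then $|\partial^\beta f|=o(t^{|m|-|\beta|})$ on $K_{3t}$ for $|\beta|\le|m|$. The approximation then converges in $C^{|m|}$, and therefore in $S^m_pW$.
\end{proof}

\subsection{Flatness of order below $|r|$}\label{below}

Here is the main result of the paper.

\begin{theorem}\label{main}
Let $n\ge2$, $r\in(0,\infty)^n$ and $0<\gamma<|r|$. There are a number $\eps>0$, a compact set $S\subset[0,1]$ of measure zero, a compact set $K\subset S^n$, a real function $f\in C_c^\gamma(\R^n)$ and a real distribution $T$ with the following properties:
\begin{itemize}
\item[i)] $\|f\|_{r+\eps}<\infty$ and $\|T\|_{-r+\eps}<\infty$;
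\item[ii)] if $|\beta|\le\gamma$ or $\beta\le r$, then $\partial^\beta f$ is continuous and vanishes on $K$;
\item[iii)] $\supp T\subset K$ and $\langle T,f\rangle=1$.
\end{itemize}
Consequently, if $X$ has mixed smoothness $r$, then $f\in X$, but $f$ is not a limit in $X$ of functions vanishing near $K$.
\end{theorem}

The last assertion follows from i) and iii) by \eqref{embedding} and Lemma \ref{pairing}. Before proving the rest, we fix the parameters and establish two lemmas.

Let $\rho=\min_ir_i$, so that $|r|\ge2\rho$. By increasing $\gamma$, we may assume that $\gamma>|r|-\rho/2$. Fix integers $\kappa\ge|r|$ and $L\ge2\kappa/\rho$, and put $\Gamma=1+(L+1)|r|$. Choose $0<\tau\le1/2$ so small that
\begin{equation}\label{sigma}
\sigma:=\frac{|r|+\tau\rho/2}{1+\tau}>(1+\Gamma\tau)\gamma,
\end{equation}
and set $\eps=\tau\rho/(4(n+1))$. Then
\begin{equation}\label{margins}
|r|-\sigma\ge\tau\rho,\qquad\rho/2\le r_i-\eps<r_i+\eps\le\kappa,\qquad|r|-\rho+n\eps<\gamma.
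\end{equation}

Let $0<t_0<1$ and $t_{k+1}=t_k^{1+\tau}$ for $k\in\N_0$. Denote by $\delta_k$ and $\alpha_k$ the largest integer powers of $3$ not exceeding $t_k$ and $t_k^\sigma$, respectively. We fix $t_0$ so small that, for all $k$,
\[
\delta_{k+1}\le\delta_k/27,\qquad M_k:=\alpha_k/\alpha_{k+1}\ge3.
\]
The integer $M_k$ is a power of $3$, and we write $M_k=2N_k+1$. Note that $\sum_kC^kt_k^c<\infty$ for all $C,c>0$. In the rest of this section, implied constants may depend on all the choices made so far, but not on the indices $k$ and $j$.

\begin{lemma}\label{levels}
There are open sets $U_k$ and compact sets $F_k$ such that
\[
(0,1)=U_0\supset F_0\supset U_1\supset F_1\supset\cdots,\qquad|U_k|\to0,
\]
real smooth functions $a_k$, $b_k$, $v_k$ supported in $F_k$, and real distributions $\lambda_k$, $\mu_{k,j}$, $\nu_{k,j}$, $0\le j\le M_k$, with the following properties.
\begin{itemize}
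\item[a)] Each of $\lambda_k$, $\mu_{k,j}$, $\nu_{k,j}$ has mass one, and its support is a compact subset of $U_k\setminus F_{k+1}$ of measure zero. Moreover, $\mu_{k,N_k}=\lambda_{k+1}$ and $F_k\cap\supp\lambda_k=\emptyset$.
\item[b)] On $U_{k+1}$ we have $a_k=1$, $b_k=0$ and $v_k=N_k$. The pair $(v_k,b_k)$ equals $(j,0)$ near $\supp\mu_{k,j}$, and it equals $(j,1)$ near $\supp\nu_{k,j}$.
\item[c)] For $0\le i\le\kappa$,
\[
|a_k^{(i)}|+|b_k^{(i)}|\lesssim t_k^{-i},\qquad|v_k^{(i)}|\lesssim M_k\,t_k^{-(1+\Gamma\tau)i}.
\]
\item[d)] There is $C_0\ge1$ such that, for $\rho/2\le s\le\kappa$, we have $\|\lambda_0\|_{-s}<\infty$ and
\begin{align}
\|\lambda_k-\mu_{k,j}\|_{-s}+\|\lambda_k-\nu_{k,j}\|_{-s}&\lesssim C_0^k\,t_k^s,\label{coarse}\\
\|\mu_{k,j}-\mu_{k,j'}\|_{-s}+\|\nu_{k,j}-\nu_{k,j'}\|_{-s}&\lesssim C_0^k\,t_{k+1}^s.\label{fine}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1/3,2/3]$. For $i=0,1,2$, let $J_i$ be the open middle third of $(i/3,(i+1)/3)$, and let $\zeta_i$ be the $1$-periodic function which equals $\zeta(3x-i)$ on $[0,1]$. Thus $\zeta_i=1$ on $J_i$, and $\supp\zeta_i\subset\Z+(i/3,(i+1)/3)$.

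We construct inductively $\delta_k$-adapted sets $U_k$ and real functions
\[
g_k\in C_c^\infty(U_k\cap J_0[\delta_k])
\]
of mass one. Take $U_0=(0,1)$ and any such $g_0$. Assume that $U_k$ and $g_k$ are given, and abbreviate
\[
M=M_k,\qquad N=N_k,\qquad\ell=3\delta_{k+1},\qquad\theta=\delta_{k+1}M^{-L}.
\]

We first define the sets and the functions. Put
\[
A=U_k\cap J_1[\delta_k],\qquad B=U_k\cap J_2[\delta_k],\qquad U_{k+1}=A\cap(0,1/3)[\ell].
\]
Since $\delta_k/9$ is a multiple of $\ell$, the sets $A$ and $B$ are $\ell$-adapted. Hence $U_{k+1}$ is $\delta_{k+1}$-adapted and $|U_{k+1}|=|U_k|/27$. Let $a_k(x)=\zeta_1(x/\delta_k)$ and $b_k(x)=\zeta_2(x/\delta_k)$ for $x\in U_k$, and let both functions be zero elsewhere. They are smooth, and
\[
F_k:=\supp a_k\cup\supp b_k
\]
is a compact subset of $U_k$ which contains $U_{k+1}$ and does not meet $J_0[\delta_k]$.

For $0\le j\le M$, let $I_j$ be the open middle third of $(j/(M+1),(j+1)/(M+1))$. Let $\omega$ be the $1$-periodic function given on $[0,1]$ by $\sum_{j=0}^Mj\,\zeta((M+1)x-j)$. Then $\omega=j$ on $I_j$ and $|\omega^{(i)}|\lesssim M^{1+i}$. Define
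\[
v_k(x)=\big(a_k(x)+b_k(x)\big)\Big\{N+\zeta_1(x/\ell)\big(\omega(x/\theta)-N\big)\Big\}.
\]
The first statement in b) holds, because $\zeta_1(x/\ell)=0$ on $U_{k+1}$. We have $|v_k^{(i)}|\lesssim M(M/\theta)^i$, and
\[
M/\theta=M^{L+1}/\delta_{k+1}\lesssim t_k^{-(L+1)\sigma\tau-1-\tau}\le t_k^{-(1+\Gamma\tau)}.
\]
This proves c). Consider also the open sets
\[
A_j=A\cap J_1[\ell]\cap I_j[\theta],\qquad B_j=B\cap J_1[\ell]\cap I_j[\theta].
\]
They lie in $U_k\setminus U_{k+1}$, and $(v_k,b_k)$ equals $(j,0)$ on $A_j$ and $(j,1)$ on $B_j$.

Next we move $g_k$ into these sets by Lemma \ref{transfer}. Let
\[
g^A=P_{\delta_k,J_1}g_k,\qquad g^B=P_{\delta_k,J_2}g_k,\qquad g_{k+1}=P_{\ell,(1/27,2/27)}\,g^A.
\]
The last function is supported in $A\cap(1/27,2/27)[\ell]=U_{k+1}\cap J_0[\delta_{k+1}]$, as required. Moreover, $\|g_{k+1}\|_{L^\infty}\le C_0\|g_k\|_{L^\infty}$ with $C_0\ge1$ independent of $k$, so that $\|g_k\|_{L^\infty}\lesssim C_0^k$. Since $\ell/9$ is a multiple of $\theta$, the sets $A\cap J_1[\ell]$ and $B\cap J_1[\ell]$ are $\theta$-adapted. We may therefore define
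\[
g_j^A=P_{\theta,I_j}P_{\ell,J_1}g^A\in C_c^\infty(A_j),\qquad
g_j^B=P_{\theta,I_j}P_{\ell,J_1}g^B\in C_c^\infty(B_j).
\]
For $\rho/2\le s\le\kappa$, Lemma \ref{transfer} gives
\[
\|g_k-g^A\|_{-s}+\|g_k-g^B\|_{-s}\lesssim C_0^kt_k^s.
\]
As $Ls\ge\kappa$, it also gives
\[
\|g^A-g_{k+1}\|_{-s}+\|g^A-g^A_j\|_{-s}+\|g^B-g^B_j\|_{-s}
\lesssim C_0^k(\ell^s+M^\kappa\theta^s)\lesssim C_0^kt_{k+1}^s.
\]

Finally we apply Lemma \ref{thinning} with exponent $\rho/2$. Let $\lambda_k$ be obtained from $g_k$ in the set $U_k\cap J_0[\delta_k]$, with error at most $t_k^\kappa$, and put $\mu_{k,N}=\lambda_{k+1}$. Let the remaining $\mu_{k,j}$, and all $\nu_{k,j}$, be obtained from $g_j^A$ in $A_j$ and from $g_j^B$ in $B_j$, with errors at most $t_{k+1}^\kappa$. The location of the supports gives a) and the second statement in b). Property d) follows from the two preceding estimates.
\end{proof}

Let $\Omega_k$ be the interior of the set
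\[
\big\{(x,y)\in(U_k\setminus F_{k+1})^2:\ v_k(x)+v_k(y)-b_k(x)b_k(y)=M_k\big\}.
\]
When $n=2$, the function $f$ will vanish on $\Omega_k$. The term $b_k(x)b_k(y)$ is the displacement mentioned in the introduction, and the following lemma is the key step of the proof.

\begin{lemma}\label{identity}
For every $k\in\N_0$ we have
\[
\lambda_k\otimes\lambda_k=M_k\,\lambda_{k+1}\otimes\lambda_{k+1}+e_k+z_k.
\]
Here $e_k$ and $z_k$ are finite linear combinations of tensor products of the distributions $\lambda_k$, $\mu_{k,j}$, $\nu_{k,j}$. They satisfy $\supp z_k\subset\Omega_k$ and
\begin{equation}\label{error}
\|e_k\|_{(-s_1,-s_2)}\lesssim C_0^{2k}\,t_k^{s_1+s_2}\big(1+M_k\,t_k^{\tau\min\{s_1,s_2\}}\big)
\end{equation}
for $\rho/2\le s_1,s_2\le\kappa$.
\end{lemma}

\begin{proof}
We omit the index $k$. By Lemma \ref{levels} a) and b), the following products are supported in $\Omega_k$ whenever their indices lie between $0$ and $M$:
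\begin{gather*}
\lambda\otimes\mu_M,\qquad\mu_M\otimes\lambda,\qquad\mu_j\otimes\mu_{M-j},\\
\mu_j\otimes\nu_{M-j},\qquad\nu_j\otimes\mu_{M-j},\qquad\nu_j\otimes\nu_{M+1-j}.
\end{gather*}
Write $\equiv$ for equality modulo linear combinations of these. For $0\le j\le M-1$ put $j^*=M-1-j$. Then
\begin{align*}
\lambda\otimes\lambda
&\equiv(\lambda-\mu_M)\otimes\lambda
=(\lambda-\mu_0)\otimes\lambda+\sum_{j=0}^{M-1}(\mu_j-\mu_{j+1})\otimes\lambda\\
&\equiv(\lambda-\mu_0)\otimes(\lambda-\mu_M)
+\sum_{j=0}^{M-1}(\mu_j-\mu_{j+1})\otimes(\lambda-\mu_{j^*})
+\sum_{j=0}^{M-1}\mu_j\otimes\mu_{j^*},
\end{align*}
where we used $(\lambda-\mu_0)\otimes\mu_M\equiv0$ and $\mu_{j+1}\otimes\mu_{j^*}\equiv0$.

Let $\xi_j=\mu_j-\nu_{j+1}$. The three products $\mu_j\otimes\nu_{j^*+1}$, $\nu_{j+1}\otimes\mu_{j^*}$ and $\nu_{j+1}\otimes\nu_{j^*+1}$ are on the list above. Therefore
\[
\mu_j\otimes\mu_{j^*}\equiv\xi_j\otimes\xi_{j^*}.
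\]
Since $N^*=N$, it follows that
\[
\mu_j\otimes\mu_{j^*}-\mu_N\otimes\mu_N\equiv(\xi_j-\xi_N)\otimes\xi_{j^*}+\xi_N\otimes(\xi_{j^*}-\xi_N).
\]
Recalling that $\mu_N=\lambda_{k+1}$, we obtain the asserted identity with
\begin{align*}
e={}&(\lambda-\mu_0)\otimes(\lambda-\mu_M)+\sum_{j=0}^{M-1}(\mu_j-\mu_{j+1})\otimes(\lambda-\mu_{j^*})\\
&+\sum_{j=0}^{M-1}\big\{(\xi_j-\xi_N)\otimes\xi_{j^*}+\xi_N\otimes(\xi_{j^*}-\xi_N)\big\}.
\end{align*}
Both factors of the first term are controlled by \eqref{coarse}. In each of the other $3M$ terms, one factor is controlled by \eqref{coarse} and the other by \eqref{fine}. Now \eqref{tensor} gives \eqref{error}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E=\bigcap_kF_k=\bigcap_kU_k$. This is a compact set of measure zero. If $n=2$, all factors involving $x_3,\dots,x_n$ below are to be omitted.

We begin with the function. Set
\[
h_k(x,y)=\alpha_{k+1}\big(M_k-1-v_k(x)-v_k(y)+b_k(x)b_k(y)\big).
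\]
By Lemma \ref{levels} and the definition of $\Omega_k$,
\begin{equation}\label{values}
h_k=\begin{cases}
0&\text{on }U_{k+1}^2,\\
-\alpha_{k+1}&\text{on }\Omega_k,\\
\alpha_k-\alpha_{k+1}&\text{on }(\R\setminus F_k)^2.
\end{cases}
\end{equation}
Fix a real $\eta\in C_c^\infty(-1,2)$ which equals one near $[0,1]$, and define
\[
f_k(x)=h_k(x_1,x_2)\,\eta(x_1)\eta(x_2)\prod_{l=3}^na_k(x_l),\qquad f=\sum_{k=0}^\infty f_k.
\]

Lemma \ref{levels} c) gives $|\partial^\beta f_k|\lesssim\alpha_kt_k^{-(1+\Gamma\tau)|\beta|}$ for $|\beta|\le\kappa$. Since $\gamma<\kappa$, this implies
\begin{equation}\label{holder}
\|f_k\|_{C^\gamma}\lesssim t_k^{\sigma-(1+\Gamma\tau)\gamma}.
\end{equation}
Furthermore, $f_k$ is the tensor product of $a_k^{\otimes(n-2)}$ with the function
\[
\alpha_{k+1}\big\{(M_k-1)\,\eta\otimes\eta-v_k\otimes\eta-\eta\otimes v_k\big\}+\alpha_{k+1}\,b_k\otimes b_k
\]
of the first two variables. Each term in the braces has a factor $\eta$, which does not depend on $k$. Hence \eqref{tensor}, Lemma \ref{line} i), \eqref{sigma} and \eqref{margins} yield
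\begin{equation}\label{mixednorm}
\begin{split}
\|f_k\|_{r+\eps}
&\lesssim\alpha_k\,t_k^{-(1+\Gamma\tau)(|r|-\rho+n\eps)}+\alpha_{k+1}\,t_k^{-|r|-n\eps}\\
&\lesssim t_k^{\sigma-(1+\Gamma\tau)\gamma}+t_k^{\tau\rho/2-n\eps}.
\end{split}
\end{equation}
Both exponents in the last line are positive. So the series defining $f$ converges in $C^\gamma$ and in the norm $\|\cdot\|_{r+\eps}$. In view of \eqref{embedding}, the series $\sum_k\partial^\beta f_k$ converges uniformly if $|\beta|\le\gamma$ or $\beta\le r$.

We turn to the distribution. Since $\lambda_{k+1}=\mu_{k,N_k}$, estimate \eqref{coarse} shows that $\lambda_k$ converges to a distribution $\lambda_\infty$. It has mass one and is supported in $E$. For $\rho/2\le s\le\kappa$,
\begin{equation}\label{tail}
\|\lambda_\infty-\lambda_k\|_{-s}\lesssim\sum_{i\ge k}C_0^it_i^s
\le C_0^kt_k^s\sum_{l\ge0}C_0^l\,t_0^{s((1+\tau)^l-1)}\lesssim C_0^kt_k^s.
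\end{equation}
Define
\[
\Lambda_k=\alpha_k^{-1}\lambda_k\otimes\lambda_k\otimes\lambda_\infty^{\otimes(n-2)},\qquad
R_k=\alpha_k^{-1}e_k\otimes(\lambda_\infty-\lambda_k)^{\otimes(n-2)}.
\]
We apply \eqref{error} and \eqref{tail} with $s_i=r_i-\eps$. Together with \eqref{sigma} and \eqref{margins}, they give
\begin{align*}
\|R_k\|_{-r+\eps}
&\lesssim C_0^{nk}\,t_k^{|r|-n\eps}\big(\alpha_k^{-1}+\alpha_{k+1}^{-1}t_k^{\tau(\rho-\eps)}\big)\\
&\lesssim C_0^{nk}\big(t_k^{\tau\rho-n\eps}+t_k^{\tau\rho/2-(n+1)\eps}\big)
\lesssim C_0^{nk}\,t_k^{\tau\rho/4}.
\end{align*}
This is summable. Therefore the distributions
\[
T_k=\Lambda_0-\sum_{i<k}R_i
\]
converge in the norm $\|\cdot\|_{-r+\eps}$ to a distribution $T$ supported in $[0,1]^n$. We have proved i), and we set $K=\supp T$.

To locate $K$, we rewrite $T_k$. By Lemma \ref{identity} and the relation $M_k/\alpha_k=1/\alpha_{k+1}$, we have $\Lambda_k-R_k=\Lambda_{k+1}+Z_k'+Z_k''$, where
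\begin{align*}
Z_k'&=\alpha_k^{-1}z_k\otimes\lambda_\infty^{\otimes(n-2)},\\
Z_k''&=\alpha_k^{-1}e_k\otimes\big\{\lambda_\infty^{\otimes(n-2)}-(\lambda_\infty-\lambda_k)^{\otimes(n-2)}\big\},
\end{align*}
and $Z_k''=0$ if $n=2$. Thus
\begin{equation}\label{telescoped}
T_k=\Lambda_k+\sum_{i<k}(Z_i'+Z_i'').
\end{equation}
The supports of $\Lambda_k$, $Z_k'$ and $Z_k''$ lie in $U_k^n$. By \eqref{values}, the functions $f_i$ with $i<k$ vanish near all three. The remaining $f_i$ are also constant near these supports. Indeed, each $a_i$ equals one near $E$, so \eqref{values} gives the following.
\begin{itemize}
\item Near $\supp\Lambda_k$ we have $f_i=\alpha_i-\alpha_{i+1}$ for $i\ge k$, because $\supp\lambda_k$ does not meet $F_k$. These constants add up to $\alpha_k$.
\item Near $\supp Z_k'$ we have $f_k=-\alpha_{k+1}$, and $f_i=\alpha_i-\alpha_{i+1}$ for $i>k$. These constants add up to zero.
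\item Near $\supp Z_k''$ we have $f_i=0$ for $i\ge k$. This is because each point of the support has a coordinate $x_l\in\supp\lambda_k$ with $l\ge3$, and $a_i$ vanishes near $x_l$.
\end{itemize}
In addition, every $f_i$ vanishes near $E^n$. Let
\[
D=E^n\cup\bigcup_k\big(\supp Z_k'\cup\supp Z_k''\big).
\]
Termwise differentiation shows that $\partial^\beta f=0$ on $D$, and hence on $\overline D$, if $|\beta|\le\gamma$ or $\beta\le r$. By \eqref{telescoped}, $\supp T_l\subset\overline D\cup F_k^n$ for $l>k$. Letting first $l\to\infty$ and then $k\to\infty$, we obtain $K\subset\overline D$. This proves ii).

Let $Z$ be one of $\Lambda_k$, $Z_k'$, $Z_k''$. Then $\|Z\|_{-r+\eps}<\infty$ by Lemma \ref{levels} d), so Lemma \ref{pairing} gives $\langle Z,f\rangle=\sum_i\langle Z,f_i\rangle$. This is the mass of $Z$ times the sum of the constants listed above. Hence
\[
\langle\Lambda_k,f\rangle=1,\qquad\langle Z_k',f\rangle=\langle Z_k'',f\rangle=0.
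\]
By \eqref{telescoped}, $\langle T_k,f\rangle=1$ for all $k$. Another application of Lemma \ref{pairing} gives $\langle T,f\rangle=1$, which is iii).

Finally, let $S$ be the union of $E$ and the supports of all the $\lambda_k$, $\mu_{k,j}$ and $\nu_{k,j}$. It has measure zero. For each $k$, all but finitely many of these supports lie in $F_k$, so $S=\bigcap_k(S\cup F_k)$ is compact. Since $D\subset S^n$, we conclude that $K\subset S^n$.
\end{proof}

\begin{remark}
Estimate \eqref{mixednorm} shows why there is no conflict with Hedberg's theorem. The large terms of $f_k$ have size $\alpha_k$, which exceeds $t_k^{|r|}$ by a negative power of $t_k$. They are admissible only because each of them is free of oscillation in one variable. An isotropic norm of order $|r|$ gains nothing from this.
\end{remark}

\section{Applications}\label{applications}

\subsection{Sobolev spaces and closed ideals}

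For a general space of mixed smoothness $r$, we have not considered the endpoint $\gamma=|r|$. For Sobolev spaces, Proposition \ref{cutoff} and Theorem \ref{main} give the complete answer.

\begin{corollary}\label{sobolev}
Let $n\ge2$, $m\in\N^n$, $1\le p\le\infty$ and $\gamma>0$. The following are equivalent.
\begin{itemize}
\item[i)] Whenever $K$ is compact, $f\in C_c^\gamma(\R^n)$ is $\gamma$-flat on $K$, and the derivatives $\partial^\beta f$, $\beta\le m$, are continuous and vanish on $K$, the function $f$ lies in the closure of $C_c^\infty(\R^n\setminus K)$ in $S^m_pW(\R^n)$.
\item[ii)] $\gamma\ge m_1+\dots+m_n$.
\end{itemize}
In particular, there is a compact set for which \eqref{synthesis} fails.
\end{corollary}

Whitney's spectral theorem \cite{Whitney} concerns the algebra of $l$ times continuously differentiable functions. It states that a function belongs to a closed ideal as soon as its $l$-jet at each point is the jet of some element of the ideal. Let $\mathcal A^m$ be the algebra of functions on $\R^n$ with continuous derivatives $\partial^\beta f$, $\beta\le m$, under locally uniform convergence of these derivatives.

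\begin{corollary}\label{ideals}
Let $n\ge2$ and $m\in\N^n$. There are a closed ideal $\mathcal I\subset\mathcal A^m$ and a function $f\in\mathcal A^m\setminus\mathcal I$ with the following property: for every $x\in\R^n$, some $g\in\mathcal I$ satisfies $\partial^\beta g(x)=\partial^\beta f(x)$ for all $\beta\le m$.
\end{corollary}

\begin{proof}
Take $f$ and $K$ from Theorem \ref{main} with $r=m$. Let $\mathcal I$ be the closure of the ideal of functions vanishing near $K$. For $x\in K$ we may choose $g=0$. For $x\notin K$ we multiply $f$ by a function in $C_c^\infty(\R^n\setminus K)$ which equals one near $x$.

Suppose that $g_l\to f$ in $\mathcal A^m$, where each $g_l$ vanishes near $K$. If $\chi\in C_c^\infty(\R^n)$ equals one on $\supp f$, then $\chi g_l\to f$ in $S^m_\infty W$. This contradicts Theorem \ref{main}, so $f\notin\mathcal I$.
\end{proof}

\subsection{Germ fields of the Brownian sheet}

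Let $\mathbb W$ be a Gaussian white noise on $(0,\infty)^n$, viewed as a linear isometry defined on real $L^2$ functions. The Brownian sheet is the process $W(x)=\mathbb W(\mathbf 1_{[0,x]})$, where $[0,x]=\prod_i[0,x_i]$. The \emph{sharp field} $\mathcal F(K)$ of a set $K$ is the completed $\sigma$-field generated by $W(x)$, $x\in K$. The \emph{germ field} of $K$ is $\bigcap_{t>0}\mathcal F(K_t)$.

Dalang and Russo \cite{DR} characterised the separation lines in the plane for which the two fields agree; see also \cite{DW}. They differ for a diagonal segment, whose projections onto the axes have positive length. The next theorem shows that they can differ even when the projections are null.

\begin{theorem}\label{sheet}
Let $n\ge2$. There is a compact set $K\subset(0,\infty)^n$ whose projections onto the coordinate axes have measure zero, and whose germ field is strictly larger than its sharp field.
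\end{theorem}

\begin{proof}
Apply Theorem \ref{main} with $r=m=(1,\dots,1)$, and translate so that $K$ and $\supp f$ lie in $(0,\infty)^n$. Let $\phi_t$ be a standard even mollifier supported in the open ball of radius $t$. For small $t$, the random variable
\[
Y_t=\int(T*\phi_t)(x)\,W(x)\,dx
\]
is $\mathcal F(K_t)$-measurable and belongs to the range of $\mathbb W$.

Fix $\chi\in C_c^\infty((0,\infty)^n)$ which equals one near $K$. For $\psi\in L^2((0,\infty)^n)$ put
\[
\Psi(x)=\int_{[0,x]}\psi=\mathbb E[W(x)\,\mathbb W(\psi)].
\]
The Cauchy--Schwarz inequality gives $\|\chi\Psi\|_{S^m_2W}\lesssim\|\psi\|_{L^2}$. For small $t$ we have
\begin{equation}\label{covariance}
\mathbb E[Y_t\,\mathbb W(\psi)]=\langle T,\phi_t*(\chi\Psi)\rangle.
\end{equation}
By Lemma \ref{pairing}, this is at most a constant times $\|\psi\|_{L^2}$ in absolute value. So the variables $Y_t$ are bounded in $L^2$, and they converge weakly to some $Y$ along a sequence $t\to0$. For each $t>0$, the limit lies in the closed subspace of $\mathcal F(K_t)$-measurable variables. Hence $Y$ is measurable with respect to the germ field.

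Now take $\psi=\partial_1\cdots\partial_nf$, so that $\Psi=f$. Since $f=0$ on $K$, the Gaussian variable $\mathbb W(\psi)$ is uncorrelated with every $W(x)$, $x\in K$, and is therefore independent of $\mathcal F(K)$. On the other hand, \eqref{covariance} and the continuity of $T*(\chi f)\check{\ }$ give
\[
\mathbb E[Y\,\mathbb W(\psi)]=\langle T,\chi f\rangle=\langle T,f\rangle=1.
\]
Thus $Y$ is not $\mathcal F(K)$-measurable.
\end{proof}

\end{document}
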